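\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}

\title{On the Andrews-Curtis conjecture in compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Andrews-Curtis conjecture holds up to an arbitrarily small error in every compact group $G$, uniformly over all representations. That is, any balanced presentation of the trivial group can be changed by Andrews-Curtis moves, without stabilization, so that its word map $G^n\to G^n$ is as close as desired to the identity. We prove the corresponding form of the generalized conjecture for all simple homotopy equivalent $2$-complexes of positive Euler characteristic. Consequently degree invariants of word maps, which were recently used to disprove the relative conjecture, cannot disprove the absolute one in this range.
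\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Andrews-Curtis conjecture \cite{AC} states that a balanced presentation of the trivial group can be reduced to the standard one by inverting, conjugating and multiplying relators. Its generalization predicts that simple homotopy equivalent $2$-complexes are related by a $3$-deformation, see \cite{HM1}. To disprove either statement one needs an invariant of these moves, and several natural sources of invariants are known to fail. Myasnikov \cite{My} showed that the conjecture holds in free solvable groups, and Borovik, Lubotzky and Myasnikov \cite{BLM} showed that finite quotients give no obstruction. Hog-Angeloni and Metzler \cite{HM2} treated the derived series of the relator subgroup. Khovanov, Krushkal and Nicholson \cite{KKN} used the universal pairing to rule out unitary TQFTs.

Representations in a compact Lie group $G$ are a source of a different kind. They come in continuous families, and a presentation with $n$ generators and $m$ relators defines a {\em word map} $G^n\to G^m$. The topology of such maps is the basis of the theorem of Gerstenhaber and Rothaus on equations over groups \cite{GR} and of Howie's proof of the Scott-Wiegold conjecture \cite{Ho}. Recently Sadofschi Costa \cite{SC} used the degree of a word map on a family of $\SU(2)$ representations to disprove the relative Andrews-Curtis conjecture, in which a subcomplex is kept fixed. This raises the question of whether some family of representations, in some compact group, detects a counterexample to the absolute conjecture.

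We show that the answer is negative for all $2$-complexes with $\chi\geq 1$. This range includes all complexes with finite fundamental group. For the trivial group the statement is the following (Corollary \ref{cor: trivial group}). If $r_1,\dots,r_n$ normally generate the free group of rank $n$, then for any compact Lie group $G$ and any $\varepsilon>0$, Andrews-Curtis moves take them to relators $r'_1,\dots,r'_n$ with
\[
\mathrm{dist}\big(r'_i(g_1,\dots,g_n),\,g_i\big)<\varepsilon\qquad\text{for all } i \text{ and all } (g_1,\dots,g_n)\in G^n.
\]
The point is that a single sequence of moves works for all representations. It follows that no invariant which depends continuously on the word map can detect a counterexample (Corollary \ref{cor: invariants}). The conjecture itself is not settled here, and our argument does not cover $\chi\leq 0$.

Section \ref{sec: presentations} fixes the notation, and the main result, Theorem \ref{thm: main}, is stated in Section \ref{sec: main}. Its proof has three parts. In Section \ref{sec: solvable} the two presentations are matched exactly in a virtually solvable quotient of the relator subgroup. In Section \ref{sec: words} we show that this makes their word maps homotopic, and that homotopies can be approximated by words. Finally, in Section \ref{sec: lifting} a homotopy is put in general position and converted into Andrews-Curtis moves.

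\section{Presentations and word maps}\label{sec: presentations}

Throughout, $F$ is the free group on $x_1,\dots,x_n$, complexes are finite and connected, $[g,h]=ghg^{-1}h^{-1}$, and $N^{(k)}$ is the $k$th derived subgroup of $N$. The {\em Andrews-Curtis moves} on a tuple $r=(r_1,\dots,r_m)$ of elements of a group $\Gamma$ are
\[
r_i\mapsto r_i^{-1},\qquad r_i\mapsto gr_ig^{-1}\quad (g\in\Gamma),\qquad r_i\mapsto r_ir_l\quad (l\neq i).
\]
We write $r\sim s$ if two tuples are related by a sequence of moves. The moves preserve the normal closure $\ncl{r}$, and they lift along surjections of groups. They allow us to multiply an entry by any element of the normal closure of the other entries.

Call $r,s\in F^m$ {\em homologous} if they have the same normal closure $R$ and $r_is_i^{-1}\in[R,R]$ for all $i$. We use the following description of simple homotopy equivalence \cite{Qu,HM2}: {\em two simple homotopy equivalent $2$-complexes can be $3$-deformed to the standard complexes of presentations $\langle x_1,\dots,x_n\,|\,r\rangle$ and $\langle x_1,\dots,x_n\,|\,s\rangle$ in which $r$ and $s$ are homologous.} Their Euler characteristic is $1-n+m$.

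\begin{definition}
A sequence $w_k\in F$ {\em converges in compact groups} to $w\in F$ if, for every compact Hausdorff group $G$, the maps $\varphi\mapsto\varphi(w_kw^{-1})$ converge to $1$ uniformly on $\Hom(F,G)=G^n$. Convergence of tuples is defined entrywise.
\end{definition}

There are non-trivial convergent sequences, by a theorem of Thom \cite{Th} which is also used in our proof: {\em for every $d$ and $\varepsilon>0$ there is a non-trivial word in two letters, all of whose values on $\mathrm U(d)$ lie within $\varepsilon$ of the identity.}

\section{Simple homotopy equivalence and compact groups}\label{sec: main}

\begin{theorem}\label{thm: main}
Let $r,s\in F^m$ be homologous, where $m\geq\max(n,2)$. Then there is a sequence of tuples $r^{(k)}\sim r$ which converges in compact groups to $s$.
\end{theorem}

Before giving the proof we record the consequences.

\begin{cor}\label{cor: trivial group}
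Let $\langle x_1,\dots,x_n\,|\,r_1,\dots,r_m\rangle$ present the trivial group. Then the $m$-tuple $(x_1,\dots,x_n,1,\dots,1)$ is the limit, in compact groups, of tuples Andrews-Curtis equivalent to $r$.
\end{cor}

\begin{proof}
The case $m\leq 1$ is clear. Otherwise, row operations on the exponent matrix make $r$ congruent to $(x_1,\dots,x_n,1,\dots,1)$ modulo $[F,F]$, and Theorem \ref{thm: main} applies with $R=F$.
\end{proof}

\begin{cor}
Let $K,L$ be simple homotopy equivalent $2$-complexes with $\chi\geq1$. There are presentations $\langle x\,|\,r^{(k)}\rangle$, all $3$-deformation equivalent to $K$, and a presentation $\langle x\,|\,s\rangle$, $3$-deformation equivalent to $L$, such that $r^{(k)}$ converges in compact groups to $s$.
\end{cor}

\begin{proof}
Take the presentations of Section \ref{sec: presentations}, so that $m\geq n$. Adding new generators to both, together with relators killing them, we may assume $m\geq 2$.
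\end{proof}

\begin{cor}\label{cor: invariants}
Let $r,s$ be as in Theorem \ref{thm: main}, with normal closure $R$, and let $G$ be a compact Lie group.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $I$ be an Andrews-Curtis invariant of $m$-tuples normally generating $R$, with values in a Hausdorff space. If $I$ is continuous with respect to uniform convergence of the word maps $G^n\to G^m$, then $I(r)=I(s)$.
\item Let $(W,W_0)$ be a compact pair, and let $W\to\Hom(F,G)$ be a continuous family of representations in which no point of $W_0$ kills $R$. Then for some $r'\sim r$ the maps of pairs $(W,W_0)\to(G^m,G^m\smallsetminus\{1\})$ defined by $r'$ and by $s$ are homotopic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate. In (ii), the values of $s$ on $W_0$ are bounded away from $1$. For large $k$, join the values of $r^{(k)}$ and $s$ by short geodesics.
\end{proof}

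\begin{remark}\hfill
\begin{enumerate}[label=(\roman*)]
\item The invariant of \cite{SC} is the degree of a map of pairs as in (ii). There is no conflict with that paper, since our moves change all of the relators.
\item Compactness of $G$ is the natural limit of such statements. For $G=\mathrm{SL}_2(\mathbb R)$, convergence at a single discrete faithful representation forces $r^{(k)}=s$ for large $k$. In the balanced case of Corollary \ref{cor: trivial group}, this would be the Andrews-Curtis conjecture.
\end{enumerate}
\end{remark}

\section{Virtually solvable quotients}\label{sec: solvable}

The following statement is in the spirit of \cite{My,BLM,HM2}. We need a form which combines the finite and solvable cases and uses no stabilization.

\begin{prop}\label{prop: solvable}
Let $N$ be a virtually solvable normal subgroup of a group $\Gamma$, and let $m\geq2$. If $r,s\in\Gamma^m$ both have normal closure $N$ and are congruent modulo $[N,N]$, then $r\sim s$.
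\end{prop}

\begin{proof}
Suppose first that $N$ is solvable. By induction on the derived length we may assume that $r\equiv s$ modulo an abelian term $A=N^{(k)}$, $k\geq1$. Put
\[A_0=A,\qquad A_1=[A,N],\qquad A_2=[A_1,N],\qquad A_3=1.\]
It suffices to show, for $l=0,1,2$ and working modulo $A_{l+1}$, that any entry of a tuple $t$ normally generating $N$ can be multiplied by any $a\in A_l$. We treat the first entry.

Let $N_1=\ncl{t_1}$ and $N_2=\ncl{t_2,\dots,t_m}$. Since $N_1$ maps onto $N/N_2$, the element $a$ is congruent modulo $N_2$ to $c(t_1,t_1)$, where
\[c(y,z)=\prod_\nu\,[\,b_\nu(y),\,b'_\nu(z)\,].\]
Here $b_\nu,b'_\nu$ belong to the normal closure $Z$ of $z$ in $\Gamma*\langle z\rangle$, and are chosen as follows:
\begin{itemize}
\item if $l=0$, then $b_\nu,b'_\nu\in Z^{(k-1)}$;
\item if $l=1$, then $b'_\nu\in Z^{(k)}$;
\item if $l=2$, then $b'_\nu$ is a product of commutators of elements of $A$ with elements of $Z$.
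\end{itemize}
For $y,z\in N$ we have $c(y,z)\in A_l$. When $z$ is multiplied by an element of $A$, the value $b'_\nu(z)$ changes by an element of $A$ in the first case, by an element of $A_1$ in the second, and not at all in the third. So in each case $c(y,z)$ is unchanged modulo $A_{l+1}$.

Put $y=t_2t_1$ and $c=c(y,t_1)$. Since $c\in\ncl y$, we have $(t_1,t_2)\sim(t_1,y)\sim(t_1c,y)$. But $c=c(y,t_1c)$ also lies in $\ncl{t_1c}$, and hence so does $t_1$. Therefore $(t_1c,y)\sim(t_1c,t_2)$. Finally $c\equiv a$ modulo $N_2$, so the first entry can be changed to $t_1a$.

Now let $N$ be virtually solvable, with solvable radical $\Sigma$. For large $k$ the subgroups $N^{(k)}\Sigma$ coincide. All the groups $N^{(k)}/N^{(k')}$, $k'\geq k$, are then quotients of $N^{(k)}\cap\Sigma$, so the derived series of $N$ terminates in a perfect group $P$. By the solvable case we may assume $r\equiv s$ modulo $P$.

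A proper $\Gamma$-normal subgroup of $P$ remains proper when multiplied by $P\cap\Sigma$, because $P$ is perfect. So it lies in one of finitely many maximal such subgroups $P_\alpha$. The quotients $B_\alpha=P/P_\alpha$ are products of non-abelian finite simple groups, $P$ maps onto $\prod B_\alpha$, and the $\Gamma$-normal subgroups of $\prod B_\alpha$ are its subproducts. If $g\in\Gamma$ acts non-trivially on $B_\alpha$, then $P\cap\ncl g$ maps onto $B_\alpha$.

On each $B_\alpha$ some entry of $r$ acts non-trivially. So there is an element of $P\cap\ncl{r_2,\dots,r_m}$ whose component in $B_\alpha$ is non-trivial exactly when $r_1$ acts trivially on $B_\alpha$. After multiplying $r_1$ by this element, $r_1$ acts non-trivially on every $B_\alpha$, and hence $P\subset\ncl{r_1}$. In the same way we arrange that $P\subset\ncl{s_2}$. Now use $r_1$ to change $r_i$ to $s_i$ for all $i\geq2$, and then use $s_2$ to change $r_1$ to $s_1$.
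\end{proof}

\section{Approximation by words}\label{sec: words}

Fix a normal subgroup $R$ of $F$ and the group $G=\SU(d)$, $d\geq 2$. Let $S_1,\dots,S_{p-1}$ be the simply connected simple compact Lie groups of dimension less than $\dim G$, one from each isomorphism class and listed in order of dimension, and let $S_p=G$. Each carries the Killing metric, and $|g|$ is the distance from $g$ to $1$. We will deal with representations in these groups one group at a time. The first lemma shows that representations whose image is not dense are controlled by the earlier groups.

\begin{lemma}\label{lem: subgroups}
There are finite index normal subgroups $V_0\subset\dots\subset V_p=F$ with the following property. Put $X_j=\Hom(V_j,S_j)$ for $j\geq1$. If the image of $\varphi\in X_j$ is not dense, then there are $q\geq0$, points $\varphi_a\in X_{i_a}$ with $i_a<j$, and a homomorphism $\iota\colon S_{i_1}\times\dots\times S_{i_q}\to S_j$ with finite kernel, such that
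\[\varphi(w)=\iota\big(\varphi_1(w),\dots,\varphi_q(w)\big)\qquad\text{for all } w\in[V_0,V_0].\]
\end{lemma}

\begin{proof}
Suppose $V_j$ has been chosen. Let $H\subset S_j$ be a proper closed subgroup, let $S=[H^0,H^0]$, and let $Z$ be the centralizer of $S$ in $H$. The index of $SZ$ in $H$ is at most $|\mathrm{Out}(S)|$. The identity component $Z^0$ is a torus, so $Z=Z^0E$ for a finite subgroup $E$, and $Z$ has a dense torsion subgroup. By the Jordan-Schur theorem, $Z$ has an abelian subgroup $A$ of bounded index. Thus the index of $SA$ in $H$ is bounded by a number $J$ depending only on $S_j$.

Let $V_{j-1}$ be the intersection of the subgroups of $V_j$ of index at most $J$. If $H$ is the closure of the image of $\varphi$, then $\varphi(V_{j-1})\subset SA$. As $V_{j-1}$ is free, this restriction lifts to $\widetilde S\times A$, and the second component vanishes on commutators. The universal cover $\widetilde S$ is a product of groups $S_i$ with $i<j$.
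\end{proof}

Put $M=[R\cap V_0,R\cap V_0]$ and $X=X_1\sqcup\dots\sqcup X_p$. We regard $w\in M$ as the map $\varphi\mapsto\varphi(w)$ on $X$. Our homotopies will take place in the following group containing these maps.

\begin{definition}
Let $\cG$ be the group of continuous maps $f$ on $X$, with $f(X_j)\subset S_j$, that satisfy every relation
\[f(\varphi)=\iota\big(f(\varphi_1),\dots,f(\varphi_q)\big)\]
which is satisfied by all elements of $M$. Here $q\geq0$, the points $\varphi,\varphi_a$ lie in $X$, and $\iota$ is a homomorphism with finite kernel between the appropriate groups. Let $\|f\|_j$ be the maximum of $|f|$ on $X_1\sqcup\dots\sqcup X_j$, with $\|f\|_0=0$. We give $\cG$ the topology defined by $\|\cdot\|_p$.
\end{definition}

Conjugation on $M$ extends to an isometric action of $F$ on $\cG$, given by $(g\cdot f)(\varphi)=f(\varphi^g)$, where $\varphi^g(v)=\varphi(gvg^{-1})$. There are finitely many $\iota$ up to conjugacy, so they have a common Lipschitz constant. Hence there is $\varepsilon_0>0$ such that
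\begin{equation}\label{eq: short paths}
f\in\cG,\ \ \|f\|_p<\varepsilon_0\quad\Longrightarrow\quad \exp(\tau\log f)\in\cG\ \text{ for } 0\leq\tau\leq1 .
\end{equation}

Now fix $j\geq1$, and write $S=S_j$, $V=V_j$, and $\fs$ for the Lie algebra of $S$. Call $\varphi\in X_j$ {\em full} if $\varphi(V)$ is dense and $\varphi(M)\neq1$. Then $\varphi(R\cap V_0)$ is not central, so it is dense, and so is $\varphi(M)$. The full representations form an open set, since the tuples generating a dense subgroup of $S$ form an open set \cite{GZ}. Let $Y$ be the complement of this set in $X_1\sqcup\dots\sqcup X_j$. By Lemma \ref{lem: subgroups} there is a constant $C\geq1$ such that
\begin{equation}\label{eq: control}
|f|\leq C\|f\|_{j-1}\quad\text{on } Y,\qquad\text{for all } f\in\cG.
\end{equation}

The compact group $\Lambda=\Hom(V,Z(S))\rtimes\Aut(S)$ acts on $X_j$, freely on the full representations. Their quotient is a manifold $\Omega$, whose dimension we denote by $D$. The action of $\Lambda$ on $S$ through $\Aut(S)$ defines a bundle of groups over $\Omega$, with fibers $S_\omega\cong S$. Let $\cT$ be the group of continuous maps on $X_1\sqcup\dots\sqcup X_j$ which send $X_i$ to $S_i$ and are $\Lambda$-equivariant on $X_j$. Elements of $\cG$ restrict to elements of $\cT$. Let $\cK\subset\cT$ be the group of compactly supported sections over $\Omega$, extended by $1$ on $Y$. A {\em path in} $\cK$ is required to have support in a fixed compact set.

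The main result of this section is a Stone-Weierstrass type statement.

\begin{prop}\label{prop: approximation}
Let $k_\tau$, $0\leq\tau\leq1$, be a path in $\cK$ with $k_0=1$. It can be approximated arbitrarily well in $\|\cdot\|_j$, uniformly in $\tau$, by a path $\hat k_\tau$ in $\cG$ with $\hat k_0=1$ and $\hat k_1\in M$.
\end{prop}

We start with two lemmas. The use of commutators as logical operations in the second one is familiar from finite simple groups \cite{MR}.

\begin{lemma}\label{lem: separation}
Let $\varphi\in X_j$ be full, and let $\psi\in X_i$, $i\leq j$, lie outside $\Lambda\varphi$. Then the closure of $(\varphi,\psi)(M)$ in $S\times S_i$ contains $S\times1$.
\end{lemma}

\begin{proof}
The closure $H$ of $(\varphi,\psi)(V_0)$ projects onto $S$. If it does not contain $S\times1$, then Goursat's lemma gives a surjection from the closure of $\psi(V_0)$ onto $S/Z(S)$ carrying $\psi$ to $\varphi$. Since $\dim S_i\leq\dim S$, we get $i=j$, and $\varphi=\theta\psi$ on $V_0$ modulo the center, for some $\theta\in\Aut(S)$. The same then holds on $V$, because $V_0$ is normal and has dense image. This contradicts $\psi\notin\Lambda\varphi$. So $H\supset S\times1$. The closure of the image of $M$ is normal in $H$ and projects onto $S$, hence it contains $[S,S]\times1=S\times1$.
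\end{proof}

\begin{lemma}\label{lem: Urysohn}
Let $\varphi_0$ be full, and let $B$ be a neighborhood of a non-central element $a\in S$. There is a neighborhood $U$ of $\varphi_0$, consisting of full representations, with the following property. For any compact $C_1\subset U$, any closed $C_0\subset X_1\sqcup\dots\sqcup X_j$ disjoint from $\Lambda C_1$, and any $\beta>0$, there is $w\in M$ with values in $B$ on $C_1$ and with $|w|<\beta$ on $C_0$.
\end{lemma}

\begin{proof}
We use three words with constants from $S$. Recall that $S$ is perfect and is the normal closure of $a$. So there is $Q_0\in[\ncl{z_1},\ncl{z_2}]$ with $Q_0(a,a)=a$. Similarly, there is $Q\in[\ncl{z_1a^{-1}},\ncl{z_2a^{-1}}]$ with $Q(1,1)=a^{-1}$. Put $Q_1=Q(z_1,z_2)Q(1,1)^{-1}$, where the last factor is kept as a word in the constants of $Q$. Then $Q_1(a,z)=Q_1(z,a)=a$ for all $z$.

The third word is $P\in[\ncl z,\ncl z]$, with $P(a)=a$ and $dP_a=0$. To find it, consider the group $J=\Hom(T_aS,\fs)\rtimes S$ of $1$-jets at $a$ of maps $S\to S$. The jet of $za^{-1}$ is an isomorphism $\lambda\colon T_aS\to\fs$. The elements $(\Ad_g-1)\lambda$ generate a path-connected additive subgroup, and hence a subspace. This subspace is all of $\Hom(T_aS,\fs)$, since $\fs$ is a non-trivial absolutely irreducible representation. Thus every element of $J$ is the jet of a word with constants. The group $J$ is perfect and is normally generated by the jet of $z$, so $P$ exists.

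There is a number $L$ such that, in each $S_i$ and for {\em any} values of the constants,
\[
|P(z)|\leq L|z|^2,\quad |Q_0(z_1,z_2)|\leq L\min(|z_1|,|z_2|),\quad |Q_1(z_1,z_2)|\leq L\max(|z_1|,|z_2|).
\]
Shrink $B$ to a small closed ball about $a$. As $dP_a=0$, there is a smaller closed ball $B'$ with $P(B)\subset\mathrm{int}\,B'$, such that $Q_0(B'\times B')$, $Q_1(B'\times S)$ and $Q_1(S\times B')$ lie in $\mathrm{int}\,B$. These inclusions survive small changes of the constants. Replace the constants by elements of $M$ whose values at $\varphi_0$ are sufficiently close to them, and choose $U$ so that the inclusions hold at all points of $U$.

Call a pair $(C_1,C_0)$ {\em separated} if the required $w$ exists for every $\beta$. Given $\varphi\in C_1$ and $\psi\in C_0$, Lemma \ref{lem: separation} provides $w$ with values in $B$ near $\varphi$ and with $|w|<1/(2L)$ near $\psi$. Applying $P$ repeatedly shows that some neighborhoods of $\varphi$ and $\psi$ are separated. If $(C_1,C_0)$ and $(C_1,C_0')$ are separated, then the words $Q_0(P(w),P(w'))$ separate $(C_1,C_0\cup C_0')$. If $(C_1,C_0)$ and $(C_1',C_0)$ are separated, then the words $Q_1(P(w),P(w'))$ separate $(C_1\cup C_1',C_0)$. The lemma follows by compactness.
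\end{proof}

The words just constructed are not controlled between $C_1$ and $C_0$. We correct this using Thom's theorem, together with a nesting argument modeled on Bishop's construction of peak functions \cite{Bi}.

\begin{proof}[Proof of Proposition \ref{prop: approximation}]
By irreducibility and compactness there is $\kappa>0$ such that, for all unit vectors $v,v'\in\fs$, some $g\in S$ has $\langle\Ad_gv',v\rangle\leq-3\kappa$. Fix an integer $q$ with $q\kappa\geq D+3$. Let $\eta>0$ be small compared with the injectivity radii. The gradient of $|\cdot|$ at a point $g\neq1$ near $1$ is $\log g/|g|$. So there is $\sigma\in(0,\eta/4)$ such that
\begin{equation}\label{eq: descent}
|gu|\leq|g|-\kappa\mu
\end{equation}
whenever $\eta/2\leq|g_0|\leq2\eta$, $\mathrm{dist}(g,g_0)<2\sigma$, $|u|\leq\mu<\sigma$, and $\langle\log u,\log g_0/|g_0|\rangle\leq-2\kappa\mu$.

By Thom's theorem there is a non-trivial word $e(z_1,z_2)$ whose values on all the $S_i$ have length less than $\varepsilon_0$ and less than $\sigma/(2q(D+1))$. Its exponent sums are necessarily zero. Let $\mu$ be the maximum of $|e|$ on $S\times S$. It is positive, since $S$ contains non-abelian free groups, and it is attained at a pair of non-central elements.

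\smallskip
{\em Claim. Let $f\in\cT$ satisfy $\|f\|_j\leq2\eta$, and $|f|<\eta/2$ on $Y$. Multiplying $f$ successively by finitely many elements $e(w_1,w_2)$, $w_i\in M$, one can achieve $\|f\|_j\leq\eta$, while keeping $\|f\|_j\leq3\eta$ throughout. The sum of the lengths of these factors on $Y$ can be made arbitrarily small.}
\smallskip

The set $K=\{|f|\geq\eta/2\}$ is compact and consists of full representations. For $\varphi_0\in K$, conjugate a maximizing pair $(a_1,a_2)$ so that $\log e(a_1,a_2)$ has inner product at most $-3\kappa\mu$ with the unit vector $v=\log f(\varphi_0)/|f(\varphi_0)|$. Apply Lemma \ref{lem: Urysohn} to small neighborhoods of $a_1$ and $a_2$. We obtain a neighborhood $U$ of $\varphi_0$, on which we may assume that $f$ is within $\sigma$ of $f(\varphi_0)$. For any $C_1,C_0$ as in that lemma there is then $u=e(w_1,w_2)$ such that
\[
\langle\log u,v\rangle\leq-2\kappa\mu\ \text{ on } C_1,\qquad |u|\leq\mu\ \text{ on } X_j,\qquad u \text{ is negligible on } C_0 .
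\]
Here {\em negligible} means as small as we please, with the bound chosen after the number of factors is known.

Cover the image of $K$ in $\Omega$ by finitely many small compact sets, divided into $D+1$ families of pairwise disjoint sets. For each of these sets $E$ choose compact sets $E=E_1,E_2,\dots,E_{q+1}$ with $E_a\subset\mathrm{int}\,E_{a+1}$. We arrange that $E_{q+1}$ lies in the image of one of the neighborhoods $U$, and that the sets $E_{q+1}$ in each family are still disjoint. For $1\leq a\leq q$ choose $u_a$ as above, where $C_1\subset U$ is a compact set mapping onto $E_a$ and $C_0$ is the complement of the preimage of $\mathrm{int}\,E_{a+1}$. A {\em round} consists of multiplying $f$ by all these elements, for all $E$.

At any point at most $q(D+1)$ factors are not negligible, so $f$ moves by less than $\sigma$ during the round. Therefore \eqref{eq: descent} applies, and by equivariance $u_a$ lowers $|f|$ by at least $\kappa\mu$ at every point over $E_a$. At a given point, each family has at most one factor which is neither negligible nor of this kind, and that factor raises $|f|$ by at most $\mu$. So on $K$ the round lowers $|f|$ by at least $q\kappa\mu-(D+2)\mu\geq\mu$. Outside $K$ we have $|f|<\eta/2+\sigma<\eta$. Since $\mu$ does not depend on $f$, finitely many rounds prove the claim.

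\smallskip
Now subdivide $[0,1]$ into intervals on which $k_\tau$ varies by less than $\eta$. Suppose $w\in M$ is within $\eta$ of $k_\tau$ at the left end of an interval and is negligible on $Y$. Apply the claim to $k_{\tau'}^{-1}w$, where $\tau'$ is the right end. This gives $w'\in M$ with the same properties at $\tau'$. Inserting the factors one at a time along the paths \eqref{eq: short paths}, we get a path in $\cG$ from $w$ to $w'$ which stays within $5\eta$ of $k_\tau$ on this interval. Start with $w=1$ and concatenate these paths.
\end{proof}

Let $\cG^0$ be the path component of $1$ in $\cG$. It is a normal subgroup. The next proof uses G.~W.~Whitehead's argument for the nilpotence of groups of homotopy classes \cite{Wh}.

\begin{cor}\label{cor: deep words}
For some $\ell$, we have $M^{(\ell)}\subset\cG^0$.
\end{cor}

\begin{proof}
Let $L_j$ be the subgroup of elements of $M$ which can be approximated arbitrarily well by elements of $\cG^0$ in $\|\cdot\|_j$. Then $L_0=M$, and $L_p\subset\cG^0$ by \eqref{eq: short paths}. It suffices to show that $L_j$ contains every iterated commutator $[w_0,[w_1,\dots,w_D]]$ of elements of $L_{j-1}$.

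Modulo $\cG^0$ we may replace $w_a$ by $f_a\in\cG$ with $\|f_a\|_{j-1}<\delta$, for any small $\delta$. By \eqref{eq: control}, cutting off $\log f_a$ near $Y$ gives $k_a\in\cK$ within $2C\delta$ of $f_a$ in $\|\cdot\|_j$. Cover $\Omega$ by $D+1$ sets, each a locally finite disjoint union of closed balls. Since $S$ is connected, $k_a$ can be joined in $\cK$ to a section which equals $1$ on the $a$th set. The iterated commutator of the new sections is identically $1$. So the iterated commutator of the $k_a$ is joined to $1$ in $\cK$, and Proposition \ref{prop: approximation} approximates it by elements of $\cG^0$. Now let $\delta\to0$.
\end{proof}

\section{From homotopies to Andrews-Curtis moves}\label{sec: lifting}

Let $r,s$ be as in Theorem \ref{thm: main}, let $R$ be their normal closure, and keep the notation of Section \ref{sec: words}. We consider tuples $t=(c_1s_1,\dots,c_ms_m)$ in the groups $M\rtimes F$, $\cG\rtimes F$ and $\cT\rtimes F$, with $c_i$ in the first factor. Distances between such tuples are measured on the $c_i$. Multiplication is a homomorphism $M\rtimes F\to F$, so Andrews-Curtis moves in $M\rtimes F$ give Andrews-Curtis moves in $F$.

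The group $F$ acts on the bundle of groups over $\Omega$. Its orbits on $\Omega$ are finite, since $V$ acts trivially on $\Omega$. Letting $\cT$ act by conjugation in the fibers, we get an action of $\cT\rtimes F$. The induced action of $M\rtimes F$ factors through the multiplication map to $F$.

\begin{definition}
An element of $\cT\rtimes F$ is {\em active} at $\omega\in\Omega$ if it acts non-trivially on the group $\prod_{\omega'\in F\omega}S_{\omega'}$. A tuple is {\em active} if at each point of $\Omega$ at least one of its entries is active.
\end{definition}

Being active at $\omega$ is an open condition on the element and on $\omega$, and it depends only on the orbit $F\omega$. A tuple in $M\rtimes F$ whose image in $F$ normally generates $R$ is active. Indeed, otherwise $R$ would act trivially on some $S_\omega$, whereas $M\subset R$ acts through a dense group of inner automorphisms.

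A path of tuples $t_\tau$ in $\cT\rtimes F$ has {\em compact support} if its entries differ from those of $t_0$ by paths in $\cK$. The following lemma is the only place where the Euler characteristic is used.

\begin{lemma}\label{lem: general position}
Let $t_\tau$ be a path with compact support such that $t_0$ is active. If $m\geq n$, then an arbitrarily small perturbation, which fixes $t_0$ and keeps the support compact, makes every $t_\tau$ active.
\end{lemma}

\begin{proof}
The set of pairs $(\tau,\omega)$ at which no entry is active is compact and avoids $\tau=0$. We perturb near an invariant compact neighborhood of this set. A sufficiently small perturbation creates no such pairs outside that neighborhood, and we may assume that the sections $c_i$ are smooth near it.

Consider the points $\omega$ with a given stabilizer $F'\supset V$, of index $\nu$ in $F$. They form a submanifold of $\Omega$. The action of $F'$ on $S_\omega$ is a homomorphism $F'\to\Aut(S)$, defined up to conjugacy, and its restriction to $V$ determines $\omega$. The group $F'$ is free of rank $1+\nu(n-1)$, and $\Aut(S)$ acts freely on these homomorphisms. So the submanifold has dimension at most $\nu(n-1)\dim S$.

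If $c_is_i$ is not active at $\omega$, then $s_i$ acts by an inner automorphism on each of the $\nu$ fibers over $F\omega$, and $c_i$ induces the inverse automorphism. This prescribes the values of $c_i$ at $\nu$ distinct points, up to the finite center. For all $m$ entries together it is a condition of codimension $\nu m\dim S$. Since
\[\nu m\dim S>\nu(n-1)\dim S+1,\]
multijet transversality shows that a generic path avoids it. There are only finitely many subgroups $F'$.
\end{proof}

By a {\em formula} $\Phi(k_1,\dots,k_q)$ we mean a finite sequence of Andrews-Curtis moves whose conjugating elements are words in the variables $k_a$ and in elements of $M\rtimes F$. We require that it preserves the form $(c_is_i)$ of a tuple, and that $\Phi(1,\dots,1)$ is formally the identity. The variables may be given values in $M$, $\cG$ or $\cT$.

\begin{lemma}\label{lem: lifting}
Let $t_\tau$ be a path of active tuples with compact support. There are a formula $\Phi$ and paths $k_a(\tau)$ in $\cK$, with $k_a(0)=1$, such that
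\[t_\tau=\Phi\big(k_1(\tau),\dots,k_q(\tau)\big)(t_0)\qquad\text{for all }\tau.\]
\end{lemma}

\begin{proof}
Suppose an element $y$ is active at $\omega$, and consider the elements
\[h(y)=f[g,y]f^{-1}\in\cT,\qquad f\in F,\ g\in M.\]
We claim that their values at $\omega$ generate a dense subgroup of $S_\omega$. By Lemma \ref{lem: separation}, the image of $M$ is dense in each pair of factors of $\Pi=\prod_{\omega'\in F\omega}S_{\omega'}$, and hence in $\Pi$. The commutators $[g,y]$, $g\in\Pi$, generate a non-trivial connected normal subgroup of $\Pi$, which contains one of the factors. Conjugation by a suitable $f$ moves that factor to $S_\omega$, proving the claim.

Let the $l$th entry $y$ of a tuple be active on a compact set $K$. By the claim, there are finitely many elements $h_a=h_a(y)$ which at each point of $K$ have no common non-zero fixed vector in the Lie algebra. For $i\neq l$, multiplying the $i$th entry on the left by
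\begin{equation}\label{eq: basic move}
\prod_a\,[k_a,h_a(y)]
\end{equation}
is a formula, since this element is a product of conjugates of $y^{\pm1}$. At each point of $K$ the map $(\xi_a)\mapsto\prod[\exp\xi_a,h_a]$ has surjective derivative $(\xi_a)\mapsto\sum(1-\Ad_{h_a})\xi_a$ at $0$. Apply the inverse function theorem on the orthogonal complement of its kernel. It follows that every sufficiently small section $c$ supported in $K$ has the form \eqref{eq: basic move}. The $k_a$ are supported in $K$, are trivial when $c=1$, and depend continuously on $c$ and on $y$ near the given element. Consequently, if {\em two} entries are active on $K$, then every small change of the tuple supported in $K$ is given by a formula, changing one entry at a time.

Now let $t$ be any active tuple and let $\omega\in\Omega$. Choose an entry $y$ which is active at $\omega$, and a second entry $y'$. If $y'$ is active at $\omega$, let $\Psi$ be the identity. Otherwise let $\Psi$ be the transformation $y'\mapsto h(y)y'$, where $h(y)$ is not central at $\omega$. In both cases $\Psi(t)$ has two entries which are active on an $F$-invariant compact neighborhood $K$ of $\omega$. The map $\Psi$ is continuous, and it takes tuples which agree outside $K$ to tuples which agree outside $K$. So near $t$, all small changes supported in $K$ are given by a formula $\Psi^{-1}\Phi\Psi$, again with continuous dependence.

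Cover the support of the path by the interiors of finitely many such sets $K$. Using a partition of unity and the exponential map, write a small change as a succession of changes supported in these sets. This proves the lemma for the part of the path in a neighborhood of any given time. Subdivide $[0,1]$ and compose the resulting formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We show by induction on $j=0,\dots,p$:
\begin{itemize}
\item[$(*_j)$] For every $\delta>0$ there is $r'\sim r$ with $r'_i=c_is_i$, $c_i\in M$, such that each $c_i$ is joined to $1$ by a path in $\cG$ along which $\|\cdot\|_j<\delta$.
\end{itemize}
For $j=0$, take $\ell$ from Corollary \ref{cor: deep words}. The group $R/M^{(\ell)}$ is virtually solvable. By Proposition \ref{prop: solvable}, applied in $F/M^{(\ell)}$, there is $r'\sim r$ with $c_i\in M^{(\ell)}\subset\cG^0$.

Assume $(*_{j-1})$, and apply it with a small $\delta$. We get a path of tuples $\rho_\tau$ in $\cG\rtimes F$ from $\rho_0=r'$ to $\rho_1=s$. By \eqref{eq: control} it stays within $C\delta$ of $s$ on $Y$, and hence within $2C\delta$ of $s$ outside a compact set $K\subset\Omega$. Choose a compactly supported function $\chi\colon\Omega\to[0,1]$ which equals $1$ on $K$, and extend it by $0$ on $Y$. Define a path $t_\tau$ in $\cT\rtimes F$ by running the path $\rho$, at the point $\omega$, only up to time $\tau\chi(\omega)$. It has compact support, it starts at the active tuple $r'$, and it is within $4C\delta$ of $\rho_\tau$ in $\|\cdot\|_j$. By Lemma \ref{lem: general position} we can make every $t_\tau$ active, while keeping it within $5C\delta$ of $\rho_\tau$.

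By Lemma \ref{lem: lifting}, $t_\tau=\Phi(k_1(\tau),\dots,k_q(\tau))(r')$. Approximate the paths $k_a$ by paths $\hat k_a$ as in Proposition \ref{prop: approximation}, and put
\[\hat t_\tau=\Phi\big(\hat k_1(\tau),\dots,\hat k_q(\tau)\big)(r').\]
This is a path of tuples in $\cG\rtimes F$ with $\hat t_0=r'$. The formula $\Phi$ was fixed before the approximations were chosen, so we may assume that $\hat t_\tau$ is within $\delta$ of $t_\tau$ in $\|\cdot\|_j$. Since $\hat k_a(1)\in M$, the endpoint $\hat t_1$ defines a tuple $r''\in F^m$ with $r''\sim r'\sim r$. The entries of $\hat t_\tau\rho_\tau^{-1}$ are paths in $\cG$ from $1$ to the elements $r''_is_i^{-1}\in M$, and along them $\|\cdot\|_j\leq6C\delta$. This proves $(*_j)$.

Since $X_p=\Hom(F,\SU(d))$, statement $(*_p)$ gives a tuple $r^{(d)}\sim r$ whose word map on $\SU(d)$ is within $1/d$ of that of $s$ in the operator norm. The groups $\SU(d)$ are nested. By the Peter-Weyl theorem, every neighborhood of $1$ in a compact group contains the preimage of a neighborhood of $1$ under a continuous homomorphism to some $\SU(d)$. Hence $r^{(d)}$ converges in compact groups to $s$.
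\end{proof}

\begin{remark}
When $\chi\leq0$ the inequality in Lemma \ref{lem: general position} fails. Already for $G=\SU(2)$, the representations at which a generic homotopy acquires a zero form a set of expected dimension $1-3\chi$, modulo conjugation. We do not know whether this set can always be removed for homologous tuples. By Corollary \ref{cor: invariants}, this is the only range in which a continuous invariant of word maps might distinguish such tuples.
\end{remark}

\end{document}
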